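\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pf}{\noindent {\bf Proof: }}
\newcommand{\enpf}{\hfill $\Box$ \vspace{.2in}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Sharp Stability Threshold for\\ Four-Body Convex Relative Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how dominant one mass must be for all convex relative equilibria of the Newtonian four-body problem to be linearly stable.
It suffices that one mass be at least $\Lambda_0$ times the sum of the other three, where $\Lambda_0\approx 183.5$ is an explicit algebraic number, and no smaller constant works.
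This is the optimal converse to Moeckel's dominant mass conjecture for four bodies.
We also show that the Gascheau--Routh inequality is not necessary for stability with four bodies: a light fourth body can stabilize an unstable Lagrange triangle.
\end{abstract}

\section{Introduction}

A {\em relative equilibrium} of the $n$-body problem is a motion in which a planar central configuration turns uniformly about its center of mass.
For three bodies, linear stability was settled by Gascheau~\cite{gascheau} and Routh~\cite{routh}.
Lagrange's equilateral triangle is stable precisely when
\begin{equation}
27\sum_{i<j}m_im_j \;<\; \Big(\sum_i m_i\Big)^2 .
\label{eq:GR}
\end{equation}
Let $\Lambda$ be the ratio of the largest mass to the sum of the others.
Inequality~(\ref{eq:GR}) contains two thresholds.
Stability is impossible unless $\Lambda>\Lambda_*=(25+3\sqrt{69})/2\approx 24.96$.
It is guaranteed, however the remaining mass is divided, once $\Lambda>(25+18\sqrt2)/2\approx 25.23$.

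The four-body case was studied by Brumberg~\cite{brumberg} and, numerically, by Sim\'o~\cite{simo}.
Moeckel~\cite{moeckel} treated $n-1$ small masses with fixed ratios and a nondegenerate limiting configuration.
He proved that the motion is stable for sufficiently large $\Lambda$ if and only if that configuration is a local minimum of the limiting potential.
He also conjectured that stability always requires a dominant mass and a minimum of the potential (Problems 15 and~16 in~\cite{ACS}).
Other work concerns one or two infinitesimal masses~\cite{BP,zhou} and kite configurations, for which Roberts found numerically that stability requires $\Lambda>\Lambda_*$~\cite{roberts}.

There have been two recent advances.
Tomar~\cite{tomar} proved that every convex four-body central configuration is a nondegenerate local minimum and is unique for its ordering.
Hu and Wu~\cite{HW} then proved, with computer assistance, that a stable four-body relative equilibrium must be convex and have $\Lambda>\Lambda_*$, and that this constant is optimal.
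Thus the first threshold is the same for three and four bodies.
This leaves the second one: how large must $\Lambda$ be to {\em guarantee} stability?
Moeckel's theorem gives no explicit value, and it is not uniform in the ratios of the small masses, since two light bodies may be arbitrarily close together.

Here we find the second threshold exactly.
Every convex four-body relative equilibrium with $\Lambda\ge\Lambda_0\approx183.5$ is linearly stable, and there are unstable ones with $\Lambda$ arbitrarily close to~$\Lambda_0$ (Theorem~\ref{Thm:Main}).
The extreme case is a kite in which the body opposite the dominant mass is infinitesimal.
The two thresholds differ by one percent for three bodies, but by a factor greater than seven for four.
In particular, (\ref{eq:GR}) is far from sufficient for four bodies.
The theorem of Hu and Wu suggests that it might still be necessary, and we prove that it is not (Theorem~\ref{Thm:Beyond}).

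Section~2 reduces stability to the positivity of a $2\times2$ Hermitian matrix.
In Section~3 we define $\Lambda_0$ and compare an arbitrary convex configuration with the extreme kite.
Section~4 constructs stable solutions that violate~(\ref{eq:GR}).
The only numerical work in our arguments is the evaluation of explicit expressions to a few decimal places.

\section{Four-Body Convex Relative Equilibria}

Let $q_i\in\mathbb{C}$ be the position of the body of mass $m_i>0$, and write
$$
r_{ij}=|q_i-q_j|,\qquad e_{ij}=(q_i-q_j)/r_{ij},\qquad s_{ij}=r_{ij}^{-3},\qquad t_{ij}=s_{ij}-1 .
$$
We take the total mass and the angular velocity to be~1, with the center of mass at the origin.
The configuration is then central if $\sum_{j\ne i}m_js_{ij}(q_i-q_j)=q_i$ for each~$i$.

\subsection{Diagonal coordinates}

Suppose that $q_1,q_2,q_3,q_4$ are consecutive vertices of a strictly convex central configuration.
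We use the coordinates of Corbera, Cors, and Roberts~\cite{CCR}.
Let $O$ be the point where the diagonals cross, $\ell_i=|q_i-O|$, and $\theta=\angle q_1Oq_2$.
The weights
$$
\alpha_1=\ell_3/r_{13},\qquad \alpha_3=\ell_1/r_{13},\qquad \alpha_2=\ell_4/r_{24},\qquad \alpha_4=\ell_2/r_{24}
$$
satisfy $O=\alpha_1q_1+\alpha_3q_3=\alpha_2q_2+\alpha_4q_4$, and $\alpha_i$ is proportional to the area of the triangle omitting~$q_i$.
Dziobek's equations (see~\cite{dziobek} and \cite[Section~2]{CCR}) state that for some $\zeta>0$,
\begin{equation}
m_im_j\,t_{ij} \;=\; -(-1)^{i+j}\,\zeta\,\alpha_i\alpha_j .
\label{eq:dz}
\end{equation}
In particular, the sides are shorter than~1 and the diagonals are longer than~1.
We need two further known results.

\begin{theorem}[{\cite[Section~3]{CCR}}]
If $r_{12}$ is a longest side of a convex central configuration, then $\ell_3\le\ell_1$, $\ell_4\le\ell_2$, and $\theta\le\pi/2$.
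\label{Thm:CCR}
\end{theorem}

\begin{theorem}[{\cite[Theorem~A]{tomar}}]
For any four positive masses and any cyclic order there is exactly one convex central configuration up to similarity.
It is a nondegenerate local minimum of $UI^{1/2}$ on shape space, where $U$ is the Newtonian potential and $I$ is the moment of inertia.
\label{Thm:Tomar}
\end{theorem}

\subsection{The linearized equations}

Substituting $e^{it}(q+\xi)$ into Newton's equations and linearizing gives
\begin{equation}
\ddot\xi+2i\dot\xi \;=\; \xi+\tfrac12L\xi+\tfrac32S\xi,
\label{eq:lin}
\end{equation}
where
$$
(L\xi)_i=\sum_{j\neq i}m_js_{ij}(\xi_i-\xi_j),\qquad (S\xi)_i=\sum_{j\ne i}m_js_{ij}e_{ij}^2(\bar\xi_i-\bar\xi_j).
$$
For the inner product $\ip{\xi}{\xi'}=\sum m_i\bar\xi_i\xi_i'$, the operator $L$ is Hermitian, while $S$ is antilinear with $\ip{\xi}{S\xi'}=\ip{\xi'}{S\xi}$.
Both annihilate $\mathbf 1=(1,1,1,1)$ and fix~$q$.
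The span of these two vectors contributes only the trivial eigenvalues $0$ and~$\pm i$.
Its orthogonal complement $\W\cong\mathbb{C}^2$ is invariant.

\begin{define}
The relative equilibrium is {\em linearly stable} if the restriction of~(\ref{eq:lin}) to~$\W$, as a real first-order system, is diagonalizable over $\mathbb{C}$ with purely imaginary eigenvalues.
\end{define}

Since $\ip{\xi}{L\xi}=\sum_{i<j}m_im_js_{ij}|\xi_i-\xi_j|^2$, we have
\begin{equation}
|\ip{\xi}{S\xi}|\le\ip{\xi}{L\xi},\qquad -\mathrm{Re}\,\ip{\xi}{S\xi}=\ip{\xi}{L\xi}-2Q(\xi),
\label{eq:Q}
\end{equation}
where $Q(\xi)=\sum_{i<j}m_im_js_{ij}\big(\mathrm{Re}\,[\bar e_{ij}(\xi_i-\xi_j)]\big)^2$.
The nonnegative form $Q$ splits along $\W\oplus\W^\perp$, so projection onto $\W$ does not increase it.

For $\xi\in\W$, equation~(\ref{eq:dz}) gives the rank-one identity (compare \cite[Section~3]{tomar})
\begin{equation}
\ip{\xi}{L\xi}-\|\xi\|^2=\sum_{i<j}m_im_jt_{ij}|\xi_i-\xi_j|^2=\zeta\,\Big|\sum_i(-1)^i\alpha_i\xi_i\Big|^2 .
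\label{eq:rank}
\end{equation}
Hence $\W$ has an orthonormal basis $v_1,v_2$ in which
$$
L=\mathrm{diag}(1,1+\eta),\qquad \eta=\zeta\sum_i\alpha_i^2/m_i>0 .
$$
Here $v_2$ is a multiple of $((-1)^i\alpha_i/m_i)_i$, and $v_1$ is a combination of $q$ and~$\bar q$.

Let $Z_{kl}=\frac32\ip{v_k}{Sv_l}$, a symmetric matrix.
Treating the coordinates of $\xi$ and their conjugates as independent, the solutions proportional to $e^{i\omega t}$ correspond to the kernel of
$$
T(\omega)=\begin{pmatrix}A_+&Z\\ \bar Z&A_-\end{pmatrix},\qquad A_\pm=(\omega\pm1)^2+\tfrac12L .
$$
This matrix is Hermitian for real~$\omega$.
Set $x=\omega^2-\frac12$ and $\kappa=\eta/2$. Direct expansion yields
\begin{equation}
\begin{split}
A_+A_-&=\mathrm{diag}\big(x^2+2,\;(x+\kappa)^2+2+2\eta\big),\\
\det T&=\det(A_+A_--Z\bar Z)+\kappa^2|Z_{12}|^2 .
\end{split}
\label{eq:det}
\end{equation}
This is a rearrangement of the quartic in \cite[Proposition~2.1]{HW}.

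\subsection{A sufficient condition for stability}

\begin{lemma}
A convex relative equilibrium is linearly stable if $\eta<1$ and the Hermitian operator
$$
\M \;=\; 9S^2-(8-\eta)L-\eta(1+\eta)
$$
is positive definite on~$\W$.
\label{Lemma:crit}
\end{lemma}

\pf
The matrix $T(0)$ is the complexification of the Hessian of $U+I/2$ on~$\W$, so it is positive definite by Theorem~\ref{Thm:Tomar}.
So is $T(\omega)$ for large~$|\omega|$.

Let $\omega_*=\sqrt{(1-\eta)/2}$. At $\omega=\pm\omega_*$ we have $x=-\kappa$ and $Z\bar Z-A_+A_-=\M/4>0$.
Thus $\det T>0$ by~(\ref{eq:det}).
If $T$ were positive definite, then $A_+^{-1/2}ZA_-^{-1/2}$ would have norm less than~1.
This would give $\det Z\bar Z<\det A_+A_-$, contradicting $Z\bar Z>A_+A_-$.
Therefore $T(\pm\omega_*)$ has at least two negative eigenvalues.

The points $0,\pm\omega_*$ cut the real line into four intervals, and on each of them the dimensions of $\ker T(\omega)$ add up to at least two.
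This produces eight independent eigenvectors with purely imaginary eigenvalues.
\enpf

\section{The Stability Threshold}

From now on body~1 is the heaviest and $\mu=m_2+m_3+m_4$, so that $\Lambda=(1-\mu)/\mu$.
We will use the functions
$$
f(\rho)=\rho-\rho^{-2},\qquad g(u)=\frac{u^{3/2}}{1-u^{3/2}},\qquad h(u)=u-u^{5/2}.
$$
Note that $f$ and $h$ are concave, while $g$ is convex and increasing on $[0,1)$.

\subsection{The critical kite}
\label{Sec:kite}

Place bodies 1, 2, and~4 at the vertices of a unit equilateral triangle, with $m_2=m_4=\mu/2$.
Put a massless body~3 on the axis of symmetry, at distance $z$ beyond the side $q_2q_4$.
Then $\rho=r_{13}=z+\sqrt3/2$ and $u=r_{23}^2=\frac14+z^2$.
Body~3 is in equilibrium when
$$
(1-\mu)f(\rho)g(u)=\mu z,
$$
which determines $\mu$ as a function of~$z$. Set
$$
\tau=\frac{\mu\,(1-z/\rho)}{g(u)},\qquad y=\frac{\mu}{4u^{5/2}},\qquad \Phi=9(1+\tau-2y)^2-8(1+\tau).
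$$
We have $\sum_jm_js_{3j}=1+\tau$ and $|\sum_jm_js_{3j}e_{3j}^2|=|1+\tau-2y|$.
The frequencies of body~3 therefore satisfy
\begin{equation}
\big(\omega^2-\tfrac12(1-\tau)\big)^2=\Phi/4 .
\label{eq:particle}
\end{equation}
Table~\ref{Table:kite} shows that $\Phi$ changes sign.

\begin{table}[h]
\centering
\begin{tabular}{||c|c|c|c|c||}
\hline
$z$ & $\mu$ & $\tau$ & $y$ & $\Phi$\\
\hline\hline
0.135500 & 0.0054154 & 0.029001 & 0.036289 & $+0.0007$\\
\hline
0.135502 & 0.0054224 & 0.029038 & 0.036336 & $-0.0006$\\
\hline
\end{tabular}
\caption{Rounded values on either side of the critical kite.}
\label{Table:kite}
\end{table}

\begin{define}
Let $z_0$ be the largest zero of $\Phi$ in $[0.1355,\,0.135502]$.
Denote the corresponding values of the other quantities by $\mu_0,\rho_0,u_0,\tau_0,y_0$, and let $g_0=g(u_0)$.
The {\em critical ratio} is the algebraic number
$$
\Lambda_0=(1-\mu_0)/\mu_0\approx183.5 .
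$$
\end{define}

The mass $\mu_0/2\approx0.0027$ is known from numerical studies of the restricted problem~\cite{BP}.
The equation $\Phi=0$ says that $y_0=\psi(\tau_0)$ for the convex function
$$
\psi(\tau)=\tfrac12(1+\tau)-\tfrac13\sqrt{2(1+\tau)} .
$$
Define
$$
\gamma=\psi'(\tau_0),\qquad K_0=1-\frac{z_0^2}{h(u_0)}-\gamma\Big(1-\frac{z_0}{\rho_0}\Big),\qquad k_0=\frac{K_0}{g_0}.
$$
Then $y_0-\gamma\tau_0=\mu_0(1+k_0)$. The interval for $z_0$ gives
\begin{gather*}
0.005415<\mu_0<0.00543,\qquad 0.16146<g_0<0.16147,\qquad \rho_0<1.00153,\\
f(\rho_0)<0.004576,\qquad 0.2676<\gamma<0.2677,\qquad 4.26<k_0<4.27 .
\end{gather*}

\subsection{Restrictions on the shape}

Consider any convex central configuration with positive masses and $\mu\le\mu_0$.
Write
$$
z=\ell_3,\qquad \rho=r_{13},\qquad R=r_{24},\qquad t=1-R^{-3}>0,
$$
and let $u_k=r_{3k}^2$ for $k=2,4$. Stewart's theorem gives
\begin{equation}
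\alpha_2r_{12}^2+\alpha_4r_{14}^2=\ell_1^2+\ell_2\ell_4,\qquad \alpha_2u_2+\alpha_4u_4=z^2+\ell_2\ell_4 .
\label{eq:stewart}
\end{equation}

\begin{lemma}
We have $R<\sqrt3$ and $r_{12}^2,r_{14}^2>0.989$. A longest side is $r_{12}$ or~$r_{14}$.
\label{Lemma:shape}
\end{lemma}

\pf
The sum $\rho^2+R^2$ is at most the sum of the squares of the sides, so $R^2<3$.
Each $\ell_i$ is less than the longer side at~$q_i$, hence less than~1.
From $\alpha_4R=\ell_2<1$ we get $t<1-\alpha_4^3<3\alpha_2$.
By~(\ref{eq:dz}), $m_1t_{14}=\alpha_1m_2t/\alpha_2<3\mu$.
Thus $t_{14}<0.0164$ and $r_{14}^2>0.989$. The same argument applies to~$r_{12}$.

Now (\ref{eq:stewart}) gives $\ell_1^2>0.989-\frac34$. Consequently
$t_{12}/t_{23}=t_{14}/t_{34}=\ell_3m_3/(\ell_1m_1)<1$, which proves the last claim.
\enpf

After a reflection we may assume that $r_{12}$ is a longest side, so Theorem~\ref{Thm:CCR} applies. Put
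$$
p=\alpha_4\ge\tfrac12,\qquad \bar p=1-p=\alpha_2,\qquad a=1-4p\bar p,\qquad w=t/\bar p .
$$
The preceding proof shows that $0<w<1+p+p^2<3$. Next let
$$
g_k=g(u_k)=1/t_{3k},\qquad G=\bar pg_2+pg_4,\qquad m=m_2+m_4,\qquad \nu=m/G .
$$
Equations~(\ref{eq:dz}) give $\nu=\zeta\alpha_3/m_3$ and
\begin{equation}
m_2=\nu\bar pg_2,\qquad m_4=\nu pg_4,\qquad m_3=\alpha_3\nu t\,g_2g_4,\qquad m_1f(\rho)=\nu z .
\label{eq:masses}
\end{equation}
At the critical kite, $a=w=0$ and $G=g_0$. The next lemma shows that $G$ controls both $a$ and~$w$.

\begin{lemma}
We have
$$
G\ge\frac{p^3}{1+p+p^2-w}\qquad\mbox{and}\qquad G\ge(1-a)\,g\big(\tfrac14+z^2\big)+\frac a3+\frac{pw}{9.5}.
$$
In particular, $G\ge1/7$.
\label{Lemma:G}
\end{lemma}

\pf
We have $u_2=\ell_2^2+z^2+2\ell_2z\cos\theta$ and $u_4=\ell_4^2+z^2-2\ell_4z\cos\theta$.
By Theorem~\ref{Thm:CCR},
$$
u_2\ge\ell_2^2+z^2\ge\ell_4^2+z^2\ge u_4 .
$$
The inner and outer pairs have the same weighted mean, because $\bar p\ell_2=p\ell_4$.
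Convexity of $g$ therefore gives
$$
G\ge\bar p\,g(p^2R^2+z^2)+p\,g(\bar p^2R^2+z^2)=G_0(R)+p\bar p\,[\phi(p)+\phi(\bar p)],
$$
where
$$
G_0(R)=\frac{p^3}{1+p+p^2-w}+\frac{p\bar p^3}{1-t-\bar p^3},\qquad
\phi(s)=\frac{g(s^2R^2+z^2)-g(s^2R^2)}{s}\ge0 .
$$
This proves the first inequality.

The function $\phi$ is convex on $(0,p]$.
Indeed, $g(u)=\sum_{k\ge1}u^{3k/2}$, so $\phi$ is a positive superposition of functions $V^j/s$ with $V=s^2+\sigma$, $\sigma\ge0$, and $j\in\{\frac12,2,\frac72,\dots\}$.
The second derivative of such a function is
$$
V^{j-2}s^{-3}\,[\,4j(j-1)s^4-2js^2V+2V^2\,].
$$
The bracket is nonnegative for $j=\frac12$ since $V\ge s^2$, and it has negative discriminant for $j\ge2$. Hence
$$
\phi(p)+\phi(\bar p)\ge2\phi(\tfrac12)\ge4\big[g(\tfrac14+z^2)-\tfrac17\big],
$$
where the last step uses $R>1$ and the convexity of~$g$.

With $v=p\bar p$, we compute
$$
G_0(1)-\frac{4v}7=\frac{1-2v-v^2}{3+v^2}-\frac{4v}7=(1-4v)\,\frac{7+2v+v^2}{7(3+v^2)}\ge\frac a3 .
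$$
Finally, $(1+p+p^2)/p=3+\bar p^2/p\le3+2\bar p^2$, so
$$
\frac{G_0(R)-G_0(1)}{pw}\ge\frac{p^2}{(1+p+p^2)^2}+\bar p^4\ge\frac19-\frac4{27}\bar p^2+\bar p^4\ge\frac{77}{729}>\frac1{9.5}.
$$
Combining the last three estimates gives the second inequality.
\enpf

It follows that $\nu\le7m$. Since $m_1|t_{13}|=\nu\alpha_1$ and $\alpha_1\le\frac12$, we obtain
\begin{equation}
|t_{13}|<0.01912,\qquad 1<\rho^2<1.013 .
\label{eq:rho}
\end{equation}
The four terms $\zeta\alpha_i^2/m_i$ of $\eta$ are, in order,
$\nu m_3\alpha_1^2/(\alpha_3m_1)$, $\bar p\,t\,m_4/p$, $\nu\alpha_3$, and $pw\,m_2$. Therefore
\begin{equation}
\eta-\nu\alpha_3\le m_3+pw\,m,\qquad \eta\le10\mu<0.0543 .
\label{eq:eta}
\end{equation}

\subsection{Comparison with the critical kite}

Let $b=\max\{\rho_0-\rho,0\}<0.00153$ and $d=\max\{z_0-z,0\}$.
We measure the departure from the critical kite by
$$
\delta=1-g_*/G,\qquad\mbox{where}\quad g_*=g_0-0.285\,b\in(0.161,\,0.16147).
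$$

\begin{lemma}
We have $0<\delta<1$, $d\le0.145\,a+b$, and
$$
a\le\min\{7.7\,G,\;2.25\}\,\delta,\qquad pw\le\min\{9.5\,G,\;5\}\,\delta,\qquad m_3\le\min\{pwGm,\;\delta\mu\}.
$$
\label{Lemma:delta}
\end{lemma}

\pf
By~(\ref{eq:stewart}), $\ell_1^2<1-p\bar p=(3+a)/4$, so $\ell_1\le\sqrt3/2+0.145\,a$.
Since $z=\rho-\ell_1$, the bound on $d$ follows.

The function $g(\frac14+z^2)$ is increasing and convex in~$z$, with slope less than $0.285$ at~$z_0$.
It is therefore at least $g_0-0.285\,d$, and Lemma~\ref{Lemma:G} yields
$$
G\delta=G-g_*\ge0.13\,a+pw/9.5>0 .
$$
This also gives $\delta\ge0.13a/(g_*+0.13a)$ and $\delta\ge pw/(9.5g_*+pw)$.
As $a<1$ and $pw<3$, all the bounds on $a$ and $pw$ follow.

Since $4p\bar p\,g_2g_4\le G^2$, equations~(\ref{eq:masses}) imply
$$
m_3/m\le wG/(4p)\le\min\{pw,\,7/8\}\,G .
$$
Using the first bound for $G\le\frac12$ and the second for $G\ge\frac12$, we find
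$m_3/m\le6(G-g_*)\le\delta/(1-\delta)$. Hence $m_3\le\delta\mu$.
\enpf

For $k=2,4$, let $\varphi_k=\angle q_1q_3q_k$. Define
$$
C=\sum_{k=2,4}\alpha_k(1+g_k)\cos^2\varphi_k,\qquad K=1-C-\gamma\alpha_3 .
$$
At the critical kite, $K=K_0$.

\begin{lemma}
If $0<\widetilde m\le m+1.03\,m_3$, then $\;\widetilde m\,(1+K/G)\le\mu_0(1+k_0-3.49\,\delta)$.
\label{Lemma:compare}
\end{lemma}

\pf
{\bf (i) A bound for $K$:}
Let $x_k=r_{3k}\cos\varphi_k$. Then $\sum\alpha_kx_k=z$ and $C=\sum\alpha_kx_k^2/h(u_k)$.
Put $c=z_0/h(u_0)\approx0.5864$ and $c'=c^2h'(u_0)\approx0.2244$.
The inequality $x^2/h\ge2cx-c^2h$ and the concavity of $h$ give
$$
C\ge z_0^2/h(u_0)+2c(z-z_0)-c'(\alpha_2u_2+\alpha_4u_4-u_0).
$$
By~(\ref{eq:stewart}), $\alpha_2u_2+\alpha_4u_4<1+2\rho z-\rho^2$, whereas $u_0=1+2\rho_0z_0-\rho_0^2$.
Using $\alpha_3=1-z/\rho$, we obtain
$$
K-K_0\le(z_0-z)\Big[2c-2c'\rho-\frac\gamma\rho\Big]+(\rho_0-\rho)\Big[c'(\rho+\rho_0-2z_0)+\frac{\gamma z_0}{\rho\rho_0}\Big].
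$$
By~(\ref{eq:rho}), the brackets lie in $(0,0.46)$ and $(0,0.43)$, respectively.
Thus $K\le K_0+0.0667\,a+0.89\,b$.
Since $K_0=k_0(g_*+0.285\,b)$ and $G>0.161$, Lemma~\ref{Lemma:delta} gives
\begin{equation}
K/G\le k_0(1-\delta)+0.514\,\delta+13.1\,b .
\label{eq:KG}
\end{equation}

\noindent{\bf (ii) A bound for $b$:}
Let $\lambda=1-\mu/\mu_0\in[0,1)$. By~(\ref{eq:masses}),
$$
\frac{f(\rho)}{f(\rho_0)}=\frac{\mu}{\mu_0}\cdot\frac{1-\mu_0}{1-\mu}\cdot\frac m\mu\cdot\frac{g_0}G\cdot\frac z{z_0}.
$$
The five factors are at least $1-\lambda$, $1-0.006\lambda$, $1-\delta$, $1-\delta$, and $1-d/z_0$, each of which lies in $[0,1]$.
Since $f'>2.99$ on $[1,\rho_0]$, it follows that
$$
2.99\,b\le0.004576\,(1.006\,\lambda+2\delta+7.39\,d).
$$
Inserting $d\le0.327\,\delta+b$ yields $b\le0.0016\,\lambda+0.007\,\delta$.

\medskip
\noindent{\bf (iii) Conclusion:}
Inequality~(\ref{eq:KG}) now gives $1+K/G\le B+0.021\lambda$, where $B=1+k_0-3.65\,\delta>1$.
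Also, $\widetilde m\le\mu_0(1-\lambda)(1+0.03\,\delta)$. Therefore
$$
\widetilde m\,(1+K/G)\le\mu_0(1+0.03\,\delta)B\le\mu_0(1+k_0-3.49\,\delta).
$$
\enpf

\subsection{Stability for $\Lambda\ge\Lambda_0$}

\begin{theorem}
Every convex relative equilibrium of four positive masses with $\Lambda\ge\Lambda_0$ is linearly stable.
The statement is false if $\Lambda_0$ is replaced by any smaller number.
\label{Thm:Main}
\end{theorem}

\pf
Suppose that $\mu\le\mu_0$. We verify Lemma~\ref{Lemma:crit} in a suitable orthonormal basis $\xi^1,\xi^2$ of~$\W$.
Write $\ip{\xi^k}{L\xi^k}=1+\tau_k$, so that $\tau_k\ge0$ and $\tau_1+\tau_2=\eta$. Using~(\ref{eq:Q}), we have
\begin{equation}
\M_{kk}=9\|S\xi^k\|^2-8(1+\tau_k)-\eta(\eta-\tau_k),\qquad \|S\xi^k\|\ge1+\tau_k-2Q(\xi^k).
\label{eq:diag}
\end{equation}

\noindent{\bf (i) The first diagonal entry:}
Let $E=(0,0,ie_{13},0)$, which moves body~3 perpendicular to its diagonal.
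Its projection onto $\W$ has squared norm $m_3N$, where $N=1-m_3-m_3|q_3|^2/I$ and $I=\|q\|^2=\sum_{i<j}m_im_jr_{ij}^2$.
Let $\xi^1$ be the normalized projection.

Since $\sum_jm_jr_{3j}^2=I+|q_3|^2$, we have
$$
NI=m_1m_2r_{12}^2+m_1m_4r_{14}^2+m_2m_4R^2>0.989\,m_1m .
$$
It follows that
\begin{equation}
\frac mN\le m+m_3\,\frac{m_1\rho^2+m}{0.989\,m_1}\le m+1.03\,m_3 .
\label{eq:N}
\end{equation}
The linear functional in~(\ref{eq:rank}) vanishes on $\mathbf 1$ and $q$, so $\tau_1=\nu\alpha_3/N$. Moreover,
$$
Q(\xi^1)\le y_1:=\frac{Q(E)}{m_3N}=\frac1N\sum_{k=2,4}m_ks_{3k}\sin^2\varphi_k=\frac\nu N(1+G-C).
$$
Thus $y_1-\gamma\tau_1=(m/N)(1+K/G)$. The convexity of $\psi$ and Lemma~\ref{Lemma:compare} give
$$
\psi(\tau_1)-y_1\ge(y_0-\gamma\tau_0)-(y_1-\gamma\tau_1)\ge3.49\,\mu_0\delta .
$$
Hence $\|S\xi^1\|\ge\frac13\sqrt{8(1+\tau_1)}+6.98\,\mu_0\delta$.
By (\ref{eq:eta}) and Lemma~\ref{Lemma:delta}, $\eta(\eta-\tau_1)\le10\mu\cdot6\mu\delta$. We conclude that
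\begin{equation}
\M_{11}\ge6\sqrt8\cdot6.98\,\mu_0\delta-60\mu_0^2\delta>0.63\,\delta .
\label{eq:M11}
\end{equation}

\noindent{\bf (ii) The second diagonal entry:}
The vector
$$
V=ie_{21}e_{41}\Big(\frac{\bar q_2-\bar q_4}{m_1},\;\frac{\bar q_4-\bar q_1}{m_2},\;0,\;\frac{\bar q_1-\bar q_2}{m_4}\Big)
$$
is orthogonal to $\mathbf 1$, $q$, and~$E$, and $\|V\|^2>0.989\,m/(m_2m_4)>3.9/m$.
Let $\xi^2=V/\|V\|$. The contributions of the edges to $Q(\xi^2)$ are bounded as follows.
\begin{itemize}
\item Since $V_2\perp e_{12}$, $V_4\perp e_{14}$, and $V_3=0$, the three edges at body~1 contribute at most $1.02\,\mu R^2/(m_1\|V\|^2)<0.005\,m$.
\item The distance from $q_1$ to the line $q_2q_4$ is at most $\sqrt{1-R^2/4}<\sqrt3/2$. For $k=2,4$, the component of $V_k$ along that line is therefore at most $\sqrt{0.75/0.989}/m_k$. Edge 24 contributes less than $0.75\,m/0.989^2<0.77\,m$.
\item Edges 23 and 34 together contribute at most $m_3s_{34}=m_3+\alpha_3wm_2$.
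\end{itemize}
The expression $9(1+\tau_2-2Q)^2-8(1+\tau_2)$ increases with $\tau_2$ for these small values of~$Q$. So (\ref{eq:diag}) gives
\begin{equation}
\M_{22}\ge9(1-2y_2)^2-8.003,\qquad y_2=m_3+(0.78+w)\,m .
\label{eq:M22}
\end{equation}

\noindent{\bf (iii) The off-diagonal entry:}
Let $\chi^2=m_3/(N\|V\|^2)$. By~(\ref{eq:N}), $\chi^2\le1.042\,\mu\,m_2m_3m_4/m^2$.
For $\xi\in\W$ we have $|\ip{\xi^1}{\xi}|=\sqrt{m_3/N}\,|\xi_3|$.
Since $V_3=0$ and $\sum m_jV_j=0$, this gives
\begin{align*}
|\ip{\xi^1}{S\xi^2}|&\le\chi\,(R+2+t_{23}+t_{34}),\\
|\ip{\xi^1}{L\xi^2}|&\le\chi\,(R|t_{13}|+t_{23}+t_{34}).
\end{align*}
By~(\ref{eq:Q}), the moduli of the diagonal entries of $S$ add up to at most $2+\eta$. Therefore
$$
|\M_{12}|\le9(2+\eta)|\ip{\xi^1}{S\xi^2}|+8|\ip{\xi^1}{L\xi^2}|\le\chi\,[\,69.3+26.5\,(t_{23}+t_{34})\,].
$$
Now $m_2m_4\le m^2/4$. Also, (\ref{eq:masses}) and $g_2+g_4\le G/\bar p$ show that
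$m_2m_3m_4(t_{23}+t_{34})^2\le m^3pw/G$. Hence
\begin{equation}
|\M_{12}|^2\le1.042\,\mu\,\Big(34.7\sqrt{m_3}+26.5\sqrt{m\,pw/G}\,\Big)^2 .
\label{eq:M12}
\end{equation}

\noindent{\bf (iv) Positivity:}
The first inequality of Lemma~\ref{Lemma:G} implies
\begin{equation}
w\le1+p+p^2-\frac{p^3}G,\qquad \frac{pw}G\le\frac{(1+p+p^2)^2}{4p^2}\le\frac{49}{16}.
\label{eq:w}
\end{equation}
Applying the Cauchy--Schwarz inequality to~(\ref{eq:M12}), we find in all cases that
$$
|\M_{12}|^2\le1.042\,\mu^2\,(34.7^2+26.5^2\cdot\tfrac{49}{16})<0.104 .
$$
If $G\le\frac14$, Lemma~\ref{Lemma:delta} gives $pw/G\le9.5\,\delta$ and $m_3\le0.594\,\delta\mu$.
In that case (\ref{eq:M12}) yields $|\M_{12}|^2<0.362\,\delta$.

Table~\ref{Table:cases} combines these bounds with (\ref{eq:M11}) and~(\ref{eq:M22}).
Its bounds on $w$ come from maximizing (\ref{eq:w}) over $\frac12\le p\le1$.
In each row $\M_{11}\M_{22}>|\M_{12}|^2$.
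Thus $\M$ is positive definite, and stability follows from Lemma~\ref{Lemma:crit}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{||c|c|c|c|c|c||}
\hline
Range & $w\le$ & $\delta>$ & $\M_{22}>$ & $\M_{11}\M_{22}>$ & $|\M_{12}|^2<$\\
\hline\hline
$G\le\frac14$ & 1.25 & 0 & 0.60 & $0.378\,\delta$ & $0.362\,\delta$\\
\hline
$\frac14\le G\le\frac12$ & 1.53 & 0.35 & 0.55 & 0.121 & 0.104\\
\hline
$G\ge\frac12$ & 3 & 0.67 & 0.27 & 0.113 & 0.104\\
\hline
\end{tabular}
\caption{The three cases in the proof that $\M$ is positive definite.}
\label{Table:cases}
\end{table}

\noindent{\bf (v) Sharpness:}
Take the kite of Section~\ref{Sec:kite} with $z$ slightly larger than~$z_0$.
Then $\Phi<0$, so (\ref{eq:particle}) has no real root.
In particular, $\omega=0$ is not a root, and the equilibrium of body~3 is nondegenerate.
Lagrange's triangle is nondegenerate as well.
By the implicit function theorem (as in~\cite{xia}), the kite continues to a convex central configuration with small $m_3>0$.

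The coefficients of~(\ref{eq:lin}) are continuous at $m_3=0$, where the system is block triangular and one block has the frequencies~(\ref{eq:particle}).
Hence an eigenvalue off the imaginary axis persists for small~$m_3$.
Letting $m_3\to0$ and then $z\to z_0$ gives unstable convex relative equilibria with $\Lambda\to\Lambda_0$.
\enpf

\begin{remark}
Hu and Wu proved that every linearly stable four-body relative equilibrium is convex \cite[Corollary~1.1]{HW}.
Combined with Theorems \ref{Thm:Tomar} and~\ref{Thm:Main}, this completes the picture for $\Lambda\ge\Lambda_0$.
In that range linear stability is equivalent to convexity, and there are exactly three stable relative equilibria up to similarity.
\end{remark}

\section{Stability Beyond the Gascheau--Routh Bound}

When equality holds in~(\ref{eq:GR}), Lagrange's triangle has the double frequency $1/\sqrt2$.
We add a light body having a nearby frequency, and show that the coupling splits the double frequency into two real ones.

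\subsection{A resonance in the restricted problem}

Up to a translation, let $q_1=0$, $q_2=e^{-i\pi/3}$, $q_3=1$, and $q_4=re^{i\varphi}$, where $m_4=0$, $0.98\le r\le1$, and $\pi/6\le\varphi<\pi/3$.
The weights $\alpha_i$ are proportional to
$$
\Delta_2=r\sin\varphi,\quad \Delta_3=r\sin(\varphi+\tfrac\pi3),\quad \Delta_4=\tfrac{\sqrt3}2,\quad \Delta_1=\Delta_2+\Delta_4-\Delta_3 .
$$
Body~4 is in equilibrium when $m_j|t_{j4}|/\Delta_j$ is the same for $j=1,2,3$.
This defines the masses as continuous functions of $(r,\varphi)$.
As before, $t=|t_{24}|$. Put
\begin{gather*}
\Pi=m_1m_2+m_1m_3+m_2m_3,\qquad \eta=\sum_jm_jt_{j4}=\frac{\Delta_4}{\Delta_3}\,m_3t_{34}=\frac{\Delta_4}{\Delta_2}\,m_2t,\\
D=(1+\eta)^2-\Big|\sum_jm_js_{j4}e_{j4}^2\Big|^2=4\sum_{j<k}m_jm_ks_{j4}s_{k4}\sin^2\angle q_jq_4q_k,
\end{gather*}
and $H=9D-1-10\eta-8\eta^2$.
As in~(\ref{eq:particle}), the frequencies of body~4 solve
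\begin{equation}
(x+\kappa)^2=\kappa^2-H/4,\qquad x=\omega^2-\tfrac12,\quad \kappa=\eta/2 .
\label{eq:four}
\end{equation}

\begin{lemma}
There is a compact connected set $\Gamma$ of parameters $(r,\varphi)$ on which $27\Pi=1$, $m_1>0.96$, and $H$ takes both signs.
\label{Lemma:Gamma}
\end{lemma}

\pf
Throughout the parameter range,
\begin{gather*}
0.36<\Delta_1<0.87,\quad 0.49\le\Delta_2<0.87,\quad \Delta_3\le1,\quad 0.63<t<0.81,\\
0.26<r_{34}^2\le1-r(1-r),\qquad t_{14}\le3.13\,(1-r)\le2.2\,t_{34}.
\end{gather*}
These bounds give $m_2<0.25\,m_1$ and $m_3<6.2\,m_1$, so $m_1>1/8$.
Since $\Pi\ge m_1(1-m_1)$, the inequality $27\Pi\le1$ forces $m_1>0.96$.

For $r=0.98$ we have $m_2>0.043\,m_1$, so $m_1<0.96$ and $27\Pi>1$. For $r=1$ we have $\Pi=0$.
Hence, for any $\varphi_1<\pi/3$, the level set $27\Pi=1$ contains a compact connected set joining $\varphi=\pi/6$ to $\varphi=\varphi_1$.
It remains to find the sign of $H$ at the two ends.

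At $\varphi=\pi/6$ we have $6.2<t_{34}<6.42$ and $0.635<t<0.647$.
Thus $m_2/m_3=t_{34}/(2t)$ lies in $(4.7,5.1)$.
The equation $27\Pi=1$ gives $0.038<m_2+m_3<0.04$, so $0.0062<m_3<0.0071$.
The term $(j,k)=(1,3)$ shows that $D>m_1m_3r_{34}^{-5}>25.7\,m_3$, while $\eta<5.7\,m_3$.
Therefore $H>172\,m_3-1>0$.

Now let $\varphi\to\pi/3$ within the level set.
Then $r\to1$, since a limit $r<1$ would give $m_3/m_1\to rt_{14}/t_{34}>0.98$.
So $m_2\to0$, while $m_1$ and $m_3$ stay away from zero.
Each of $m_1t_{14}$, $m_3t_{34}$, and $\eta$ equals $m_2t+o(m_2)$.
The law of cosines gives $4\sin^2\angle q_1q_4q_3=3+\frac23(t_{14}+t_{34})+o(m_2)$, and the other two angles at $q_4$ tend to $\pi/6$. Thus
$$
D=3m_1m_3+\tfrac{11}3m_2t+m_2(1-t)+o(m_2).
$$
Since $1=27m_1m_3+27m_2+o(m_2)$, we obtain $H=(14t-18)m_2+o(m_2)$.
This is negative once $\varphi_1$ is close enough to $\pi/3$.
\enpf

\subsection{Adding a small mass}

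\begin{theorem}
There are linearly stable convex relative equilibria of four positive masses with $27\sum_{i<j}m_im_j>(\sum_im_i)^2$.
They can be chosen so that Lagrange's triangle for the three heaviest masses has an eigenvalue with positive real part.
\label{Thm:Beyond}
\end{theorem}

\pf
By Lemma~\ref{Lemma:Gamma}, some point $\Gamma_0\in\Gamma$ with $H=0$ is a limit of points of $\Gamma$ with $H>0$.
At $\Gamma_0$ we have $0<\eta<0.06$, so $\omega=0$ does not solve~(\ref{eq:four}).
Near $\Gamma_0$, the configuration therefore continues analytically to a convex central configuration with masses $(1-\epsilon)m_1$, $(1-\epsilon)m_2$, $(1-\epsilon)m_3$, and~$\epsilon$.

For small $\epsilon>0$, formula~(\ref{eq:det}) reads
$$
P(x):=\det T=(x^2-c_1)\big((x+\kappa)^2-c_2\big)-c_3,
$$
where $c_1=(Z\bar Z)_{11}-2$, $c_2=(Z\bar Z)_{22}-2-2\eta$, and
\begin{equation}
c_3=|(Z\bar Z)_{12}|^2-\kappa^2|Z_{12}|^2\ge|Z_{12}|^2\big[(|Z_{22}|-|Z_{11}|)^2-\kappa^2\big].
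\label{eq:c3}
\end{equation}
The vectors $v_1$ and $\sqrt\epsilon\,v_2=(0,0,0,1)+O(\epsilon)$ are analytic at $\epsilon=0$.
Hence so are $\eta$, $Z_{11}$, $Z_{22}$, and $Z_{12}/\sqrt\epsilon$.
At $\epsilon=0$ we have $c_3=0$, and the two factors of $P$ belong to Lagrange's triangle and to body~4:
$$
c_1=(1-27\Pi)/4,\qquad c_2=\kappa^2-H/4 .
$$

We claim that $c_3/\epsilon$ has a positive limit at~$\Gamma_0$.
There $|Z_{11}|^2=2$ and $|Z_{22}|^2=2+4\kappa+\kappa^2>(\sqrt2+\kappa)^2$, so the bracket in~(\ref{eq:c3}) is positive.
Since $Sq=q$ is orthogonal to $v_2$, the entry $Z_{12}$ is proportional to $\ip{v_2}{S\bar q}$.
The limit of $Z_{12}/\sqrt\epsilon$ is thus a nonzero multiple of
$$
\sum_{j=1}^3m_j\sum_{i\ne j}(-1)^i\Delta_i\,e_{ij}^3\,r_{ij}^{-2}.
$$
For $j=1$ the inner sum is $-\Delta_2-\Delta_3+\Delta_4e^{3i\varphi}r^{-2}$, whose real part is less than $-1.4$.
The other two inner sums have modulus less than $3/0.26<12$.
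Since $m_1>0.96$, the total is nonzero, and the claim follows.

Consequently there is a constant $k>0$ such that $c_3>k|c_1|$ for all points of $\Gamma$ near $\Gamma_0$ and all small $\epsilon>0$.
Fix such a point with $0<H/4<\min\{k,\kappa^2\}$. For small $\epsilon>0$,
$$
P(0)=-c_1(\kappa^2-c_2)-c_3<0 .
$$
At $\epsilon=0$, the polynomial $P$ has two simple roots in $(-2\kappa,0)$ and a double root at~0, on both sides of which it is positive.
The simple roots persist, and $P(0)<0$ forces the double root to split into two real ones.
Thus $P$ has four distinct roots greater than $-\frac12$.
They give eight distinct real frequencies, so the relative equilibrium is linearly stable.

The sum of the pairwise products of the masses is $(1-\epsilon)^2/27+\epsilon(1-\epsilon)>1/27$.
Finally, the eigenvalues are simple and nonzero, so stability survives a small change of the first three masses that makes $27\Pi>1$.
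\enpf

\section{Conclusion and Future Work}

Both thresholds in the criterion of Gascheau and Routh now have exact four-body counterparts.
No relative equilibrium is stable for $\Lambda\le\Lambda_*\approx24.96$, by the theorem of Hu and Wu.
We have shown that every convex one is stable for $\Lambda\ge\Lambda_0\approx183.5$, and that this constant cannot be lowered.
Between the two values, stability depends on how the light masses are distributed, and inequality~(\ref{eq:GR}) is neither sufficient nor necessary.

We have not determined the exact set of stable masses in this intermediate range.
The resonance of Section~4 indicates that its boundary is more complicated than in the three-body problem.
It would also be interesting to find the smallest ratio that guarantees stability for at least one of the three cyclic orders, and to learn how these thresholds change for elliptic motions.

\end{document}
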